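\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\renewcommand{\Re}{\operatorname{Re}}

\title{Walks with large steps avoiding a quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contour-integral formulas for walks avoiding a quadrant are known when all steps are small. We prove such a formula for all non-singular weighted models whose backward steps are small. The forward jumps may be unbounded, and no symmetry or moment condition is needed. The method also solves models with separate step rules on the two boundary half-axes and, by time reversal, models with small forward steps. It rests on gluing two discs to a piece of the kernel curve, which produces a sphere whatever the genus of that curve. We then consider arbitrary finite step sets, under a square-freeness condition. If one coordinate has large jumps in both directions, the generating function is not D-finite. It is algebraic if and only if the backward steps are small, the orbit is finite and the starting monomial decouples.
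\end{abstract}

\section{Introduction}

\paragraph{Context.}
We count walks whose vertices lie in the three-quadrant cone
\[
\cC=\{(i,j)\in\mathbb Z^2: i\geq1\text{ or }j\geq1\}.
\]
The coordinates are those of \cite{EP}; the origin of \cite{BM16,RT} is our point $(1,1)$.

Bousquet-M\'elou \cite{BM16} solved the simple and diagonal walks in $\cC$. Raschel and Trotignon \cite[Thms.~6 and~7]{RT} then expressed the generating function as a contour integral, built from a conformal gluing function, for eight diagonally symmetric sets of small steps. They also conjectured that a finite group and a starting point on an axis force algebraicity. Further models were solved or classified in \cite{DT,BMW,BM23,Xu}. The most general result is due to Elvey Price \cite{EP}. He gives integral expressions for all non-singular weighted small step models and all starting points, determines their nature in $x$ and $y$, and proves the conjecture in these variables.

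All these works assume that steps belong to $\{-1,0,1\}^2$, so that the kernel curve is elliptic. In the quadrant, larger steps have been studied analytically \cite{CB,FR,HRT,Ho} and algebraically \cite{BBMM,BH}. Our purpose is to treat them in $\cC$.

\paragraph{Main results: contour-integral expressions.}
A model is a finite or infinite set $\cS\subset\mathbb Z^2$ with positive weights $p_{k,l}$ of sum $1$. Any summable weights can be normalized in this way by rescaling the length variable. We always assume that $\cS$ is \emph{non-singular}: it lies in no closed half-plane bounded by a line through the origin. Our formulas require only one further hypothesis:
\begin{itemize}
\item[(B)] Backward steps are small: $k\geq-1$ and $l\geq-1$ for all $(k,l)\in\cS$.
\end{itemize}
Let $C(x,y)$ be the generating function of walks in $\cC$ started at $(a,b)$, where by symmetry $b\geq0$. Theorem~\ref{thm:main} states that
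\[
K(x,y)C(x,y)=x^ay^b-\frac1{2i\pi}\oint z^aY(z)^b\;\mathrm d_z\log\frac{w_1(z)-w_2(y)}{w_1(z)-w_1(x)}.
\]
Here $K$ is the kernel, $Y$ is one of its roots, and $w_1,w_2$ are the two halves of a conformal gluing function that does not depend on $(a,b)$. We give $w_1,w_2$ as convergent series in general, and as explicit algebraic functions for the step sets $\{-1,k\}^2$.

Theorem~\ref{thm:boundary} extends the formula to walks that follow their own rules on each boundary half-axis. This case is not covered by \cite{RT,EP}, even for small steps. Related boundary rules are studied in \cite{BOR} for the quadrant and in \cite{FFR} for Brownian motion in three quadrants.

\paragraph{Beyond small backward steps.}
For a finite model with a finite orbit, the above integrand is algebraic and $C$ is D-finite in $x,y,t$ (Theorem~\ref{thm:finite}). One would like the same result without (B), but this is false. For finite step sets satisfying the square-freeness condition (R) of Section~\ref{sec:statements}, we prove the following, for all weights and starting points.
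\begin{itemize}
\item If one coordinate has large jumps in both directions, then $C$ is not D-finite, even when the orbit is finite (Theorem~\ref{thm:nonDF}).
\item The series $C$ is algebraic if and only if (B) holds, the orbit is finite and $x^ay^b$ decouples (Theorem~\ref{thm:alg}).
\end{itemize}
In particular the conjecture of \cite{RT} extends, in all three variables, to large forward steps, and it fails for large backward steps.

\paragraph{Strategy.}
We borrow from \cite{EP} the idea of cutting $\cC$ along an axis and gluing the resulting series on the kernel curve. In place of an elliptic uniformization we use only the part of the curve inside the unit bidisc, as Cohen and Boxma \cite{CB} do for the quadrant (see also \cite{HRT,Ho}). Attaching the \emph{exteriors} of the two unit circles to it gives a sphere, on which the problem is a scalar boundary value problem (BVP). The passage from invariants and decoupling to algebraicity follows the scheme of \cite{BBMR,BM23}. For the negative results we study the branches of the generating function, as \cite{KR} does in the quadrant, but through their monodromy rather than their poles.

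\paragraph{What remains open.}
We have no formula when the two coordinates are small only in opposite directions, for instance when $k\leq1$ and $l\geq-1$ for all steps. We can remove (R) only in the case indicated in Theorem~\ref{thm:alg}.

\paragraph{Structure of the paper.}
\begin{itemize}
\item Section~\ref{sec:prelim}: functional equations, the glued surface, invariants.
\item Section~\ref{sec:formula}: the BVP, its solution and a family of examples.
\item Section~\ref{sec:nature}: algebraic nature for finite step sets.
\item Appendices~\ref{app:w} and~\ref{app:loop}: a series for the gluing function, and the proof of Lemma~\ref{lem:match}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Functional equations}

Put $S(x,y)=\sum p_{k,l}x^ky^l$ and $K=1-tS$. Fix $(a,b)\in\cC$, and let $c_{i,j}(n)$ be the total weight of the $n$-step walks from $(a,b)$ to $(i,j)$ with all vertices in $\cC$. Set
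\[
C(x,y)=\sum_{n\geq0}\sum_{(i,j)\in\cC}c_{i,j}(n)x^iy^jt^n.
\]
Let $E(x,y)$ be the analogous series for walks stopped at their first vertex outside $\cC$. It contains only non-positive powers of $x$ and $y$. Removing the last step of a walk gives
\begin{equation}\label{eq:basic}
KC=x^ay^b-E.
\end{equation}
These series converge absolutely for $|x|=|y|=1$ and $|t|<1$.

Under (B), walks leave $\cC$ through $\partial_1=\{(i,0):i<0\}$ or $\partial_2=\{(0,j):j\leq0\}$. Accordingly, $E=A(x)+B(y)$ with $A(\infty)=0$.

More generally, we may let walks continue from $\partial_1$ with weighted steps in $\mathbb Z\times\mathbb Z_{\geq0}$, and from $\partial_2$ with weighted steps in $\mathbb Z_{\geq0}\times\mathbb Z$. Let $S_1,S_2$ be the generating series of these steps, with non-negative summable weights. Put $K_\nu=1-tS_\nu$ and assume $tS_\nu(1,1)<1$. If $C,A,B$ count the walks ending in $\cC,\partial_1,\partial_2$, then
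\begin{equation}\label{eq:general}
KC=x^ay^b-K_1A-K_2B.
\end{equation}
Equation \eqref{eq:basic} is the case $S_1=S_2=0$, which is assumed unless boundary rules are mentioned.

\begin{lem}\label{lem:reach}
From any starting point, walks in $\cC$ reach arbitrarily large ordinates. Under {\rm(B)}, some walk started at $(1,0)$ leaves $\cC$ at a point $(0,j)$ with $j<0$.
\end{lem}

\begin{proof}
By non-singularity, every rational direction is the direction of a finite sum of steps. If $b\geq1$, repeat a step going up. If $a\geq1$, first move far to the right, then repeat a sequence of steps whose sum points straight up. For the second claim, use instead a sum pointing straight down, repeated often enough, and finish by repeating a step with $k=-1$.
\end{proof}

\subsection{Roots and the surface defined by the kernel}

Assume (B) and fix $t\in(0,1)$. The series $P=xyK$ has only non-negative exponents, and $|P-xy|\leq t$ on the closed unit bidisc. By Rouch\'e's theorem, for $t<|x|\leq1$ the function $P(x,\cdot)$ has a unique zero $Y(x)$ in the unit disc, and this zero is simple. The function $Y$ is continuous, and holomorphic for $t<|x|<1$.

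On the unit circle, $Y$ is a Laurent series with non-negative coefficients of sum at most $t$. Indeed, the iteration $Y\mapsto t\sum p_{k,l}x^kY^{l+1}$, started at $0$, increases coefficientwise and preserves this bound. The root $X(y)$ is defined symmetrically.

Let $\Omega$ be the normalization of the analytic curve $\{P=0,\ |x|<1,\ |y|<1\}$. Glue the disc $\{t<|x|\leq\infty\}$ to $\Omega$ by identifying $x$ with $(x,Y(x))$ for $t<|x|<1$. Glue the disc $\{t<|y|\leq\infty\}$ in the same way, using $X$. The result is a disjoint union
\[
\cR=\cD_1\sqcup\Gamma_1\sqcup\Omega\sqcup\Gamma_2\sqcup\cD_2,
\]
where $\cD_1=\{|x|>1\}$, $\Gamma_1=\{|x|=1\}$, and similarly for $\cD_2,\Gamma_2$ with $y$.

Take $r\in(\sqrt t,1)$. Since $|xy|\leq t$ on $\Omega$, the closed discs $\{|x|\geq r\}$ and $\{|y|\geq r\}$ are disjoint in $\cR$. Together with the compact part $\{|x|,|y|\leq r\}$ of $\Omega$, they cover $\cR$. Hence $\cR$ is a compact Riemann surface, a priori not connected.

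\begin{prop}\label{prop:sphere}
The surface $\cR$ is isomorphic to the Riemann sphere.
\end{prop}

This is proved in Section~\ref{sec:proofBVP}. For an isomorphism $w:\cR\to\CC\cup\{\infty\}$, we write $w_1(x)$ and $w_2(y)$ for its restrictions to the two glued discs. The \emph{conformal gluing function} is the unique $w$ such that $w_1(x)=x+O(1/x)$ at infinity. Appendix~\ref{app:w} expresses it in terms of $X$ and $Y$.

\subsection{Orbit, invariants and decoupling}

Let $\cS$ be finite. We embed $\CC(x,t)$ and $\CC(y,t)$ in $\CC(x,y)$ by setting $t=1/S(x,y)$. An \emph{invariant} is an element $I_1(x,t)=I_2(y,t)$ of their intersection. The orbit introduced in \cite{BBMM} is finite if and only if there is an invariant outside $\CC(t)$, see \cite{BH}. We use only this characterization. For small steps, it is equivalent to the finiteness of the group of the model.

The monomial $x^ay^b$ \emph{decouples} if it equals $g_1(x,t)+g_2(y,t)$ in $\CC(x,y)$ for some rational functions $g_1,g_2$. This always holds when $ab=0$.

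\section{Expression for the generating functions}\label{sec:formula}

\subsection{Main results and discussion}

Throughout this section we assume (B) and $0<t<1$. We also take $b\geq0$; otherwise $a\geq1$, and we exchange the coordinates. For a function on $\cR\setminus(\Gamma_1\cup\Gamma_2)$, the superscripts $+$ and $-$ denote its limits on $\Gamma_\nu$ from $\Omega$ and from $\cD_\nu$. Put
\[
k_1(x)=K_1(x,Y(x)),\qquad k_2(y)=K_2(X(y),y).
\]

\begin{lem}\label{lem:BVP}
With or without boundary rules, there is a holomorphic function $\Phi$ on $\cR\setminus(\Gamma_1\cup\Gamma_2)$ that equals $-A$ on $\cD_1$ and $B$ on $\cD_2$. It has continuous limits on both circles, and
\[
\Phi^+=k_1\Phi^-+x^aY(x)^b\quad\text{on }\Gamma_1,\qquad
\Phi^+=k_2\Phi^-\quad\text{on }\Gamma_2.
\]
\end{lem}

\begin{thm}\label{thm:main}
Consider a model satisfying {\rm(B)} and a starting point $(a,b)\in\cC$ with $b\geq0$. For $0<t<r<1$ and $|x|=|y|=1$,
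\begin{equation}\label{eq:main}
C(x,y)=\frac1{K(x,y)}\left(x^ay^b-\frac1{2i\pi}\oint_{|z|=r}z^aY(z)^b
\left[\frac{w_1'(z)}{w_1(z)-w_2(y)}-\frac{w_1'(z)}{w_1(z)-w_1(x)}\right]\mathrm dz\right).
\end{equation}
\end{thm}

To include boundary rules, define for an absolutely convergent Laurent series $h$ the Cauchy integrals
\[
\cJ_\nu[h](q)=\frac1{2i\pi}\oint_{|z|=1}h(z)\frac{w_\nu'(z)}{w_\nu(z)-w(q)}\,\mathrm dz,\qquad q\in\cR\setminus\Gamma_\nu.
\]
The series $1-k_\nu$ has non-negative coefficients of sum less than $1$. Thus $\log k_\nu$ is an absolutely convergent Laurent series.

\begin{thm}\label{thm:boundary}
In the setting of Theorem~\ref{thm:main}, add boundary rules with $tS_\nu(1,1)<1$. Let $\chi=\exp(\cJ_1[\log k_1]+\cJ_2[\log k_2])$. Then
\[
\Phi=\chi\cdot\cJ_1\!\left[\frac{z^aY(z)^b}{\chi^+(z)}\right].
\]
This gives $A$ and $B$, and then $C$ by \eqref{eq:general}.
\end{thm}

We add three comments.

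\smallskip
$\bullet$ When $\cS\subset\{-1,0,1\}^2$, Theorem~\ref{thm:main} is another form of the solution in \cite{EP}. The diagonal series of \cite{RT} is extracted from the case $(a,b)=(1,1)$.

\smallskip
$\bullet$ Suppose that the \emph{forward} steps are small, so that $-\cS$ satisfies (B). Reversing time shows that the series counting $\cS$-walks from $(i,j)$ to $(a,b)$ is the coefficient of $x^iy^j$ in \eqref{eq:main}, written for $-\cS$. These models are therefore solved too.

\smallskip
$\bullet$ For $(a,b)=(1,0)$ the integral disappears, as we shall see in Section~\ref{sec:proofBVP}:
\begin{equation}\label{eq:axis}
A=x-w_1(x),\qquad B=w_2(y),\qquad C=\frac{w_1(x)-w_2(y)}{K(x,y)}.
\end{equation}

\subsection{Simplification and series expansion for the steps $\{-1,k\}^2$}

Let $k\geq1$, $d=k+1$ and $S=U(x)U(y)$, with $U(x)=x^{-1}+x^k$. In this subsection all weights equal $1$, so that $t<1/4$. Define the power series $V=t^d+\cdots$ and $\alpha$ by
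\begin{equation}\label{eq:V}
V=t^d(1-k^2V)\bigl(1+(2k+1)V\bigr)^{2k+1},\qquad
\alpha=\bigl(1+(2k+1)V\bigr)(1-k^2V)^{1/k}.
\end{equation}
We claim that the gluing function is given by
\begin{equation}\label{eq:example}
w_1^k\,\frac{w_1^d+\alpha}{w_1^d+t^d\alpha^{2k+1}}=U(x),\qquad w_2(y)=\frac{t\alpha^2}{w_1(y)}.
\end{equation}

\paragraph{Shape of the gluing function.}
For $\zeta^d=1$, the automorphism $(x,y)\mapsto(\zeta x,y/\zeta)$ of $\cR$ multiplies $w$ by $\zeta$. Hence $w_2(\infty)=0$, and the exchange of $x$ and $y$ acts as $w\mapsto\rho/w$ for some $\rho$.

The functions $U(x)$ and $1/(tU(y))$ agree on $\Omega$, so together they define a rational function $R(w)$. It satisfies $R(w)R(\rho/w)=1/t$ and $R(w)\sim w^k$ at infinity. Its zeros are $w=0$, of order $k$, and the $d$ points of $\Gamma_1$ where $x^d=-1$. Therefore
\[
R(w)=w^k\,\frac{w^d+\alpha}{w^d+\beta}
\]
for some $\alpha,\beta$. The relation $R(w)R(\rho/w)=1/t$ gives $\rho=t\alpha^2$ and $\beta=t^d\alpha^{2k+1}$.

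\paragraph{Computation of the constants.}
For small $t$, the critical point $x_*=k^{-1/d}$ of $U$ lies in the first glued disc. Write $w_1(x_*)=x_*/\xi$, where $\xi=1+O(t)$ by \eqref{eq:axis}, and put $s=w_1(x_*)^d=1/(k\xi^d)$. At $w_1(x_*)$ we have $R=U(x_*)$ and $R'=0$, that is,
\[
s+\alpha=d\,\xi^k(s+\beta),\qquad k(s+\alpha)(s+\beta)=d\,s(\alpha-\beta).
\]
With $\xi^{-k}=1-k^2V$, these equations give $\xi\alpha=1+(2k+1)V$ and $\xi^{2k+1}\beta=V/(1-k^2V)$. Substituting into $\beta=t^d\alpha^{2k+1}$ proves \eqref{eq:V} and \eqref{eq:example}.

\paragraph{Series expansion.}
By \eqref{eq:axis}, the walks from $(1,0)$ that first leave $\cC$ at $(0,-1)$ are counted by $t\alpha^2$. This series is
\[
t+4t^3+30t^5+\cdots\quad(k=1),\qquad t+6t^4+111t^7+\cdots\quad(k=2).
\]
The displayed terms agree with direct enumeration. For $k=1$, the quotient $(1+3V)/(1-V)$ is the quartic series $T$ of \cite{BM16}.

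\subsection{Proofs of Lemma~\ref{lem:BVP} and Proposition~\ref{prop:sphere}}\label{sec:proofBVP}

Write $C=C_-+C_+$, according to whether the endpoint has $i\leq0$ or $i\geq1$. By \eqref{eq:general},
\[
F:=x^ay^b-K_1A-P\,\frac{C_-}{xy}=K_2B+P\,\frac{C_+}{xy}.
\]
A point of $\cC$ with $i\leq0$ has $j\geq1$. Hence no series in the first expression contains a negative power of $y$. Likewise, none in the second contains a negative power of $x$. So $F$ is a power series in $x$ and $y$, absolutely convergent on the closed unit bidisc.

For $|x|=1$ we may substitute $y=Y(x)$ in the first expression. For $|y|=1$ we may substitute $x=X(y)$ in the second. We get
\[
F(x,Y(x))=x^aY(x)^b-k_1(x)A(x),\qquad F(X(y),y)=k_2(y)B(y).
\]
Taking $\Phi=F$ on $\Omega$ proves Lemma~\ref{lem:BVP}.

Now take $(a,b)=(1,0)$ and $S_1=S_2=0$. Let $w$ equal $x-A$ on $\cD_1$, $F$ on $\Omega$ and $B$ on $\cD_2$. It is continuous across both circles, hence meromorphic on $\cR$ by Morera's theorem. Its only pole is a simple one at $x=\infty$.

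By Lemma~\ref{lem:reach}, $B$ is not constant. The component of $\cR$ containing $\cD_2$ must then contain the pole, and hence $\cD_1$. Any other component would be a compact curve inside the bidisc, which the maximum principle forbids. Thus $\cR$ is connected and $w$ has degree one. This proves Proposition~\ref{prop:sphere} and \eqref{eq:axis}.\qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:boundary}}

As $w_\nu$ is injective, the difference
\[
\frac{w_\nu'(z)}{w_\nu(z)-w_\nu(u)}-\frac1{z-u}
\]
is holomorphic for $z$ and $u$ near the unit circle. The usual Cauchy integral of $h=\sum h_nz^n$ equals $\sum_{n\geq0}h_nu^n$ inside the circle and $-\sum_{n<0}h_nu^n$ outside. Consequently the limits of $\cJ_\nu[h]$ on $\Gamma_\nu$ are absolutely convergent Laurent series, and
\[
\cJ_\nu[h]^+-\cJ_\nu[h]^-=h.
\]
Moreover, $\cJ_\nu[h]$ is holomorphic off $\Gamma_\nu$ and vanishes at $x=\infty$.

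It follows that $\chi^+=k_\nu\chi^-$ on $\Gamma_\nu$. By Lemma~\ref{lem:BVP}, the function $\Phi/\chi$ has no jump across $\Gamma_2$, and has jump $x^aY^b/\chi^+$ across $\Gamma_1$. So $\Phi/\chi-\cJ_1[z^aY^b/\chi^+]$ is holomorphic on the sphere $\cR$. It vanishes at $x=\infty$, hence everywhere. This is Theorem~\ref{thm:boundary}.

Without boundary rules, $\chi=1$. For $|x|,|y|>1$, the series $E=B(y)+A(x)$ is then the difference of the values of $\cJ_1[z^aY^b]$ at $y\in\cD_2$ and at $x\in\cD_1$. The integrand is holomorphic for $t<|z|<1$, so we may move the contour to $|z|=r$. Letting $|x|,|y|\to1$ and using \eqref{eq:basic} gives Theorem~\ref{thm:main}.\qed

\section{Algebraic nature for finite step sets}\label{sec:nature}

\subsection{Statements}\label{sec:statements}

From now on $\cS$ is finite and there are no boundary rules. Algebraic and D-finite always refer to all three variables $x,y,t$.

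\begin{thm}\label{thm:finite}
If {\rm(B)} holds and the orbit is finite, then $w_1,w_2$ are algebraic and $C$ is D-finite. If moreover $x^ay^b$ decouples, then $C$ is algebraic.
\end{thm}

For the converse statements we assume that the ordinates of the steps have greatest common divisor $1$, and likewise the abscissas. This loses nothing: if $e$ divides all ordinates, the map $j\mapsto\lceil j/e\rceil$ yields an equivalent problem in $\cC$. We also introduce the following condition.
\begin{itemize}
\item[(R)] The Laurent polynomial $S(x,y)-\min_{(0,\infty)^2}S$ has no repeated irreducible factor.
\end{itemize}
It can fail only if the level set of this minimum contains a whole curve of critical points of $S$. For instance, it always holds for $S=U(x)+V(y)$ and for $S=U(x)V(y)$.

\begin{thm}\label{thm:nonDF}
Assume {\rm(R)}. If one coordinate has both a jump $\leq-2$ and a jump $\geq2$, then $C$ is not D-finite, whatever the starting point.
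\end{thm}

\begin{thm}\label{thm:alg}
Assume {\rm(R)}. Then $C$ is algebraic if and only if {\rm(B)} holds, the orbit is finite and $x^ay^b$ decouples. Condition {\rm(R)} can be dropped if, in each coordinate, the longest forward and backward jumps have coprime lengths.
\end{thm}

For example, the steps $(\pm1,0),(0,\pm1),(0,\pm2)$ have a finite orbit. By Theorem~\ref{thm:nonDF} their series is not D-finite, so no formula like \eqref{eq:main} with an algebraic integrand holds for them.

We use the standard closure properties \cite{Li88,Li89}: algebraic series are D-finite, and D-finiteness is preserved by coefficient extraction, by diagonals and by algebraic substitutions that are well defined. We also use that a D-finite germ continues along all paths avoiding some algebraic hypersurface, and that its branches span a finite-dimensional complex vector space.

\subsection{Proof of Theorem~\ref{thm:finite}}

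We may assume $b\geq0$. Let $I_1=I_2$ be an invariant outside $\CC(t)$, and suppose first that $x^ay^b=g_1+g_2$. Let $\mathbb K_0$ be a countable field containing the weights and the coefficients of $I_\nu$ and $g_\nu$. Fix $t\in(0,1)$ transcendental over $\mathbb K_0$, and let $\mathbb K$ be the algebraic closure of $\mathbb K_0(t)$ in $\CC$.

The functions $I_1$ and $I_2$ agree on $\Omega$, so they define a non-constant meromorphic function $I$ on $\cR$. Its critical values lie in $\mathbb K\cup\{\infty\}$, because $I_1$, $I_2$ and the kernel curve are defined over $\mathbb K$. A finite cover of the sphere whose branch points lie in an algebraically closed subfield of $\CC$ is defined over that subfield \cite[Chap.~6]{Se}. Thus $I\in\mathbb K(\widetilde w)$ for some global coordinate $\widetilde w$ on $\cR$. On the two glued discs, $\widetilde w$ is therefore algebraic over $\mathbb K(x)$ and $\mathbb K(y)$, respectively.

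By Lemma~\ref{lem:BVP}, the function equal to $g_1-A$ on $\cD_1$, to $F-g_2$ on $\Omega$ and to $B-g_2$ on $\cD_2$ is meromorphic on $\cR$. Its poles and principal parts are those of $g_1$ or $-g_2$, so they are defined over $\mathbb K$ in the coordinate $\widetilde w$. Up to an additive constant, it thus lies in $\mathbb K(\widetilde w)$. Since $A(\infty)=0$, the constant is in $\mathbb K$ too.

Hence $Q(x,t,A)=0$ for all $|x|>1$, for some non-zero polynomial $Q$ in three variables over $\mathbb K_0$. There are only countably many such polynomials, so one of them serves for uncountably many $t$. By analyticity it serves for all $t$. So $A$ is algebraic. The same holds for $B$, and therefore for $C$.

Applied to $(a,b)=(1,0)$, this shows by \eqref{eq:axis} that $w_1$ and $w_2$ are algebraic. For any starting point, the integrand in \eqref{eq:main} is then algebraic. Since $w_1(z)=z+O(t)$ and $w_2,Y=O(t)$, it expands as a power series in $1/x,1/y,t$ whose coefficients are Laurent polynomials in $z$. In the coefficient of $t^n$, the exponents of $z$ are at least $-M(n+1)$, for a fixed integer $M$. After replacing $t$ by $tz^M$ and multiplying by $z^M$, the extraction of the coefficient of $z^{-1}$ becomes a diagonal of an algebraic power series. So $E$ and $C$ are D-finite.\qed

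\subsection{Monodromy of the exit series}\label{sec:monodromy}

We no longer assume (B), and we suppose that $C$ is D-finite. After rescaling $x,y,t$, the minimum of $S$ on $(0,\infty)^2$ is $S(1,1)=1$. Let $-m$ and $m'$ be the smallest and largest ordinates of the steps.

\paragraph{Domains of convergence.}
For $r>0$, let $\mu(r)=\min_{y>0}S(r,y)$, attained at $y=\eta(r)$. The function $u\mapsto\log\mu(e^u)$ is smooth and convex, with a strict minimum $0$ at $u=0$. For $x\neq0$, define the domains
\[
\cU_1=\{(x,t):|t|\,\mu(\max(|x|,1))<1\},\qquad
\cU_2=\{(x,t):|t|\,\mu(\min(|x|,1))<1\},
\]
and $\cU_0=\cU_1\cap\cU_2=\{|t|\,\mu(|x|)<1\}$.

On $\cU_0$, the series $C$ and $E$ converge absolutely for $|y|=\eta(|x|)$. Having only non-positive exponents, $E$ converges on all of $\cU_2$ for $|y|\geq\eta(\min(|x|,1))$. By Rouch\'e's theorem, at a generic point of $\cU_0$ the kernel has $m$ \emph{small} roots $Y_i$ inside the circle $|y|=\eta(|x|)$ and $m'$ \emph{large} roots $Z_j$ outside.

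Write $C=C_{\rm up}+C_{\rm low}$, according to whether $j\geq1$ or $j\leq0$. By \eqref{eq:basic},
\begin{equation}\label{eq:Psi}
\Psi(y):=KC_{\rm up}=x^ay^b-KC_{\rm low}-E=f(y)-H(y).
\end{equation}
Here $f$ and $H$ are the parts of $x^ay^b-KC_{\rm low}$ and of $E$ in which the exponent of $y$ is at least $1-m$. The other terms cancel, because $KC_{\rm up}$ has none.

Both $f$ and $H$ are Laurent polynomials in $y$, and the exponents of $H$ lie in $[1-m,0]$. The coefficients of $H$ are holomorphic on $\cU_2$. Those of $f$ are holomorphic on $\cU_1$, because $C_{\rm low}$ contains only positive powers of $x$. The series $C_{\rm up}$ converges at the small roots, while $C_{\rm low}$ and $E$ converge at the large ones. Hence
\begin{equation}\label{eq:values}
H(Y_i)=f(Y_i),\qquad \psi_j:=\Psi(Z_j)=x^aZ_j^b-E(x,Z_j).
\end{equation}

\paragraph{Three loops.}
The $\psi_j$ and the coefficients of $H$ are D-finite in $(x,t)$. Choose an algebraic curve $\Delta$ outside which they continue along all paths, and outside which the $m+m'$ roots are finite, non-zero and distinct. All loops below avoid $\Delta$. We write $\gamma h$ for the continuation of a germ $h$ along a loop $\gamma$, and compose these operators from right to left. They act on Laurent polynomials in $y$ through their coefficients.

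Take a generic $x_0\in(0,1)$. The base point is $(x_0,t_0)$, with $t_0$ slightly smaller than $t_*=1/\mu(x_0)$. There the kernel has exactly two positive roots, which we call $Y_0<Z_0$.

\begin{itemize}
\item The loop $\tau\subset\cU_1$ is a small circle around $t_*$, with $x=x_0$. At $t=t_*$, the point $\eta(x_0)$ is a double root of the kernel. No other root has the same modulus, since the weights are positive and the ordinates are coprime. So $\tau$ exchanges $Y_0$ and $Z_0$, permutes the other small roots, and permutes the other large roots.
\item The loop $\tau'\subset\cU_2$ is built in the same way at a point $x_0'>1$. It is joined to the base point by a path in $\cU_0$ close to a path with $x,t>0$. It too exchanges $Y_0$ and $Z_0$ and preserves the other two sets of roots.
\item The loop $\theta\subset\cU_0$ keeps $x=x_0$, goes close to $t=0$, turns around it and comes back the same way. By Newton's polygon, it permutes the small roots cyclically and the large roots cyclically. We number them so that $\theta Y_i=Y_{i+1}$ and $\theta Z_j=Z_{j+1}$, with indices modulo $m$ and $m'$.
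\end{itemize}

\begin{lem}\label{lem:tau}
Let $\Lambda(y)=\prod_{i=1}^{m-1}\dfrac{1-Y_i/y}{1-Y_i/Z_0}$. Then $\tau H=H+\psi_0\Lambda$, and $\psi_0$ does not vanish at the base point.
\end{lem}

\begin{proof}
By \eqref{eq:values}, $H$ is the unique Laurent polynomial with exponents in $[1-m,0]$ that interpolates $f$ at $Y_0,\dots,Y_{m-1}$. Since $\tau f=f$, the polynomial $\tau H$ interpolates $f$ at $Z_0,Y_1,\dots,Y_{m-1}$. So does $H+\psi_0\Lambda$.

At the base point, $C_{\rm up}=\Psi/K$ is a rational power series in $y$ with non-negative coefficients. By Lemma~\ref{lem:reach} it is not a polynomial. Pringsheim's theorem gives it a positive pole, which can only be the simple root $Z_0$ of $K$. Thus $\Psi(Z_0)\neq0$.
\end{proof}

The next lemma, proved in Appendix~\ref{app:loop}, is the only place where (R) is used.

\begin{lem}\label{lem:match}
Assume {\rm(R)}. If the base point is close enough to $(1,1)$, there is a loop $\tau''\subset\cU_2$ that permutes the roots exactly as $\tau$ does, and such that $\tau''\psi_j=\Psi(\tau''Z_j)$ for all $j\neq0$.
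\end{lem}

\subsection{Proof of Theorem~\ref{thm:nonDF}}

Suppose that $C$ is D-finite and, by symmetry, that $m,m'\geq2$. The operator $\sigma=\tau(\tau'')^{-1}$ fixes every root, and so does $\sigma_1=\theta\sigma\theta^{-1}$. By Lemma~\ref{lem:tau} we have $\tau\Psi=\Psi-\psi_0\Lambda$. Lemma~\ref{lem:match} then gives
\[
\sigma\psi_j=\psi_j-\Lambda(Z_j)\,\psi_0\qquad(j\neq0).
\]
Since $\theta\psi_j=\psi_{j+1}$, we obtain
\[
(1-\sigma)\psi_1=\Lambda(Z_1)\,\psi_0,\qquad(1-\sigma_1)\psi_0=(\theta\Lambda)(Z_0)\,\psi_1.
\]
Therefore $(1-\sigma)(1-\sigma_1)\psi_0=\kappa\psi_0$, where
\[
\kappa=\Lambda(Z_1)\,(\theta\Lambda)(Z_0)=\frac{(Z_0-Y_0)(Z_1-Y_1)}{(Z_0-Y_1)(Z_1-Y_0)}.
\]
As a cross-ratio of four distinct points, $\kappa$ differs from $1$. It tends to $1$ as $t\to0$, because small roots tend to $0$ and large roots to $\infty$. So $\kappa$ is not constant.

Both $\sigma$ and $\sigma_1$ fix $\kappa$. By iteration, $\kappa^n\psi_0$ is a linear combination of branches of $\psi_0$ for every $n\geq0$. These functions are linearly independent over $\CC$, since $\psi_0\neq0$. This contradicts the D-finiteness of $\psi_0$.\qed

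\subsection{Proof of Theorem~\ref{thm:alg}}

The three conditions are sufficient by Theorem~\ref{thm:finite}. Suppose conversely that $C$ is algebraic. Then so are $E$ and the coefficients of $H$.

\paragraph{Backward steps are small.}
By symmetry, it suffices to rule out $m\geq2$. If $\gcd(m,m')>1$, Theorem~\ref{thm:nonDF} does so. Assume therefore that $m\geq2$ and $\gcd(m,m')=1$. We shall not use (R).

Put now $\sigma=\tau(\tau')^{-1}$ and $h=H(Z_0)$. The operator $\sigma$ fixes $Y_0$ and $Z_0$ and permutes the other small roots. Since $\tau'H=H$, Lemma~\ref{lem:tau} gives
\begin{equation}\label{eq:sigma}
\sigma H=H+\psi_0\Lambda,\qquad\sigma h=h+\psi_0.
\end{equation}
The operator $\theta^{m'}$ fixes $Z_0$, $H$ and $\psi_0$, and acts transitively on the small roots. Together, $\sigma$ and $\theta^{m'}$ generate a finite group $G$ of automorphisms of the field generated over $\CC(x,t)$ by the roots and all branches of the coefficients of $H$. Evaluating all germs at the base point, set
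\[
Q(y)=\sum_{\gamma\in G}\overline{\gamma\psi_0}\;(\gamma H)(y).
\]

Fix a small root $Y$, and let $T_i$ be the contribution to $Q(Y)$ of the elements $\gamma$ with $\gamma Y_i=Y$. Right multiplication by $\theta^{m'}$ shows that all the $T_i$ are equal.

The set $\{\gamma:\gamma Y_0\neq Y\}$ is a union of cosets $\gamma\langle\sigma\rangle$. On this set $(\gamma\Lambda)(Y)=0$, so by \eqref{eq:sigma} the value $(\gamma H)(Y)$ is constant on each coset. The numbers $\gamma\psi_0=\gamma\sigma h-\gamma h$ sum to zero over each coset. Hence $T_1+\dots+T_{m-1}=0$. As $m\geq2$, all the $T_i$ vanish, and $Q(Y)=0$.

Thus $Q$ vanishes at $m$ distinct non-zero points, and its exponents lie in $[1-m,0]$. So $Q=0$. In particular $Q(Z_0)=\sum\overline{\gamma\psi_0}\,\gamma h=0$, whence
\[
\sum_{\gamma\in G}|\gamma h|^2=\sum_{\gamma\in G}|\gamma\sigma h|^2
=\sum_{\gamma\in G}|\gamma h|^2+\sum_{\gamma\in G}|\gamma\psi_0|^2.
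\]
This forces $\psi_0=0$ at the base point, contradicting Lemma~\ref{lem:tau}. So (B) holds.

\paragraph{Decoupling.}
We may assume $b\geq0$. Let $\Pi_1(T)$ and $\Pi_2(T)$ be the monic minimal polynomials of $A$ over $\CC(x,t)$ and of $B$ over $\CC(y,t)$.

The loops $\theta$ and $\tau'$ fix $A$ and together act transitively on the roots. Thus $yK$, as a polynomial in $y$, is irreducible over $\CC(x,t,A)$. Comparing degrees, we see that $\Pi_1$ remains irreducible over $\CC(x,y)$. By symmetry, so does $\Pi_2$.

The set $\Omega$ is connected, being a sphere minus two disjoint closed discs. Take a path in it from $\Gamma_1$ to $\Gamma_2$ that avoids $xy=0$. The series $F$ of Section~\ref{sec:proofBVP} is holomorphic for $|x|,|y|,|t|<1$. With $t=1/S(x,y)$, it is thus a holomorphic function of $(x,y)$ near this path. It equals $x^ay^b-A$ near one end and $B$ near the other. These two algebraic germs therefore have the same minimal polynomial over $\CC(x,y)$:
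\[
\Pi_1(x^ay^b-T)=\pm\Pi_2(T).
\]
Let $g_1\in\CC(x,t)$ and $g_2\in\CC(y,t)$ be the averages of the roots of $\Pi_1$ and of $\Pi_2$. Then $g_1+g_2=x^ay^b$.

\paragraph{Finiteness of the orbit.}
We now have $\Pi_1(g_1-T)=\pm\Pi_2(g_2+T)$, so the coefficients of this polynomial are invariants. Suppose that they all lie in $\CC(t)$. Then $A-g_1$ does not depend on $x$, and for a generic fixed $x_1>1$,
\[
A(x,t)=g_1(x,t)-g_1(x_1,t)+A(x_1,t).
\]
As $A(x_1,t)$ is holomorphic for $|t|<1$, we get $\tau A=A$. However $H=A+B(\infty)$, and $B(\infty)$ is also holomorphic for $|t|<1$. Lemma~\ref{lem:tau} thus gives $\tau A-A=\psi_0\neq0$, a contradiction. So some invariant lies outside $\CC(t)$.\qed

\begin{thebibliography}{99}
\small
\bibitem{BOR} N.~R. Beaton, A.~L. Owczarek and A. Rechnitzer. Exact solution of some quarter plane walks with interacting boundaries. \emph{Electron. J. Combin.} 26 (2019).
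\bibitem{BBMR} O. Bernardi, M. Bousquet-M\'elou and K. Raschel. Counting quadrant walks via Tutte's invariant method. \emph{Comb. Theory} 1 (2021).
\bibitem{BH} P. Bonnet and C. Hardouin. A Galois structure on the orbit of large steps walks in the quadrant. FPSAC 2024, arXiv:2409.11084.
\bibitem{BBMM} A. Bostan, M. Bousquet-M\'elou and S. Melczer. Counting walks with large steps in an orthant. \emph{J. Eur. Math. Soc.} 23 (2021), 2221--2297.
\bibitem{BM16} M. Bousquet-M\'elou. Square lattice walks avoiding a quadrant. \emph{J. Combin. Theory Ser. A} 144 (2016).
\bibitem{BM23} M. Bousquet-M\'elou. Enumeration of three-quadrant walks via invariants: some diagonally symmetric models. \emph{Canad. J. Math.} 75 (2023).
\bibitem{BMW} M. Bousquet-M\'elou and M. Wallner. Walks avoiding a quadrant and the reflection principle. arXiv:2110.07633.
\bibitem{CB} J.~W. Cohen and O.~J. Boxma. \emph{Boundary Value Problems in Queueing System Analysis}. North-Holland, 1983.
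\bibitem{DT} T. Dreyfus and A. Trotignon. On the nature of four models of symmetric walks avoiding a quadrant. \emph{Ann. Comb.} 25 (2021).
\bibitem{EP} A. Elvey Price. Enumeration of three quadrant walks with small steps and walks on other $M$-quadrant cones. arXiv:2204.06847.
\bibitem{FFR} G. Fayolle, S. Franceschi and K. Raschel. Stationary Brownian motion in a 3/4-plane: reduction to a Riemann--Hilbert problem via Fourier transforms. arXiv:2206.12859.
\bibitem{FR} G. Fayolle and K. Raschel. About a possible analytic approach for walks in the quarter plane with arbitrary big jumps. arXiv:1406.7469.
\bibitem{Ho} V.~H. Hoang. Discrete harmonic functions for non-symmetric Laplace operators in the quarter plane. arXiv:2201.09985.
\bibitem{HRT} V.~H. Hoang, K. Raschel and P. Tarrago. Constructing discrete harmonic functions in wedges. arXiv:2012.08947.
\bibitem{KR} I. Kurkova and K. Raschel. On the functions counting walks with small steps in the quarter plane. \emph{Publ. Math. IH\'ES} 116 (2012).
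\bibitem{Li88} L. Lipshitz. The diagonal of a D-finite power series is D-finite. \emph{J. Algebra} 113 (1988).
\bibitem{Li89} L. Lipshitz. D-finite power series. \emph{J. Algebra} 122 (1989).
\bibitem{RT} K. Raschel and A. Trotignon. On walks avoiding a quadrant. \emph{Electron. J. Combin.} 26(3) (2019), P3.31.
\bibitem{Se} J.-P. Serre. \emph{Topics in Galois Theory}. Jones and Bartlett, 1992.
\bibitem{Xu} R. Xu. Integrability of combinatorial Riemann boundary value problem and lattice walks avoiding a quadrant. arXiv:2504.05659.
\end{thebibliography}

\appendix

\section{A series for the conformal gluing function}\label{app:w}

Assume (B). Let $[\,\cdot\,]_>$ denote the part of a Laurent series with positive exponents. Define
\[
\phi_0(x)=x,\qquad\phi_{2n+1}(y)=[\phi_{2n}(X(y))]_>,\qquad\phi_{2n+2}(x)=[\phi_{2n+1}(Y(x))]_>.
\]
By induction, $\phi_n$ has non-negative coefficients of sum at most $t^n$. So $F_1=\sum\phi_{2n}$ and $F_2=\sum\phi_{2n+1}$ converge on the closed unit disc. Up to a common additive constant, we have on the unit circle
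\[
w_1(x)=F_1(x)-F_2(Y(x)),\qquad w_2(y)=F_1(X(y))-F_2(y).
\]
Indeed, the right-hand sides have positive parts $x$ and $0$. They therefore extend to $\cD_1$ and $\cD_2$, and they are the boundary values of the function $F_1(x)-F_2(y)$ on $\Omega$. The resulting function on $\cR$ has the same pole and principal part as $w$.

\section{Proof of Lemma~\ref{lem:match}}\label{app:loop}

We use the coordinates $x=e^u$, $t=e^v$. At $(u,v)=(0,0)$, the only root of the kernel on the unit circle is the double root $1$. Choose a small bidisc $\cN$ centred at the origin. On it all roots are bounded, and the roots $Z_j$ with $j\neq0$ stay in a region $|y|>1+\epsilon$, where $1+\epsilon$ exceeds the values of $\eta(|x|)$ on $\cN$.

By \eqref{eq:values}, every loop $\gamma$ in $\cN_2=\cN\cap\cU_2$ satisfies $\gamma\psi_j=\Psi(\gamma Z_j)$ for $j\neq0$. It remains to find such a loop that permutes the roots as $\tau$ does. The set $\cN_2$ is convex. Since $\log\mu(e^u)=O(u^2)$, there is $c>0$ such that
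\begin{equation}\label{eq:domain}
\cN_2\supset\bigl\{(u,v)\in\cN:\ \Re v<0,\ \Re u>-c\sqrt{-\Re v}\bigr\}.
\end{equation}

Let $N=m+m'$. The orderings $(y_1,\dots,y_N)$ of the roots form a finite covering of $\cN_2\setminus\Delta$. Choose a connected component $\mathcal O$ of this covering. With indeterminates $T_0,\dots,T_N$, put
\[
\Pi=\prod\,(T_0+T_1y_1+\dots+T_Ny_N),
\]
where the product runs over the fibre of $\mathcal O$ above $(u,v)$. Each coefficient $\varphi$ of $\Pi$ is bounded and holomorphic on $\cN_2\setminus\Delta$, hence extends to $\cN_2$. We show that it extends holomorphically to a neighbourhood of the origin, by Hartogs' classical use of subharmonic functions.

By (R), the kernel at $t=1$ has simple roots for all but finitely many $x$. For small $\delta>0$, the roots are thus holomorphic near $(\delta,0)$, and $\varphi$ extends to a bidisc centred at that point. After scaling, $|\varphi|\leq1$ on this bidisc and on $\cN_2$. Write
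\[
\varphi=\sum_{n\geq0}\varphi_n(v)(u-\delta)^n,\qquad h_n(v)=\frac1n\log|\delta^n\varphi_n(v)|\quad(n\geq1).
\]
By Cauchy's inequalities, the subharmonic functions $h_n$ are uniformly bounded above on a small disc $|v|\leq\epsilon'$. For $\Re v<0$, inclusion \eqref{eq:domain} lets us apply these inequalities with radius $\delta+c\sqrt{-\Re v}$. This gives
\[
h_n(v)\leq-c_1\sqrt{-\Re v}\qquad(\Re v\leq0),
\]
the case $\Re v=0$ following by continuity. In particular $h_n\leq0$ on the vertical diameter. In the right half-disc, the harmonic measure of the half-circle is $O(|v|)$, so the maximum principle gives $h_n(v)\leq c_2|v|$ there. The constants $c_1,c_2>0$ do not depend on $n$.

On the circle $|v|=r$, every $h_n$ is thus at most $c_2r-c_1\sqrt{\max(-\Re v,0)}$. For small $r$, this function has negative mean. Its Poisson integral then shows that $h_n\leq-c_3<0$ on some disc $|v|<r'$, for all $n$. So the series for $\varphi$ converges on
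\[
\cN'=\{|u-\delta|<\delta e^{c_3},\ |v|<r'\},
\]
which is a neighbourhood of the origin. Its sum agrees with $\varphi$ on the convex set $\cN'\cap\cN_2$.

Take the base point and $\tau$ inside $\cN$ and inside the sets $\cN'$ of all the finitely many coefficients. Then $\tau\Pi=\Pi$. By unique factorization, $\tau$ sends an ordering in $\mathcal O$ to another ordering in $\mathcal O$. A path in $\mathcal O$ joining these two orderings projects to the required loop $\tau''$.\qed

\end{document}
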